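\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the correlation and threshold theorems for two
quasilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

Abdel Hamid and Bidaut-V\'eron described how singular measures behave under
the change of unknown that links
$-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f$ to
$-\Delta_pv=\lambda f(1+g(v))^{p-1}$. For $g$ superlinear and convex near
infinity, they deduced that bounded and renormalized solutions of the second
equation have the same existence threshold in $\lambda$. We give simpler
proofs of both results. The first reduces to a chain rule and a conservation
identity. In the second, a logarithmic inequality in one variable replaces
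both the distinction of cases and the regularity bootstrap.\medskip

\textbf{R\'esum\'e}

\textbf{Preuves courtes des th\'eor\`emes de corr\'elation et de seuil pour
deux probl\`emes elliptiques quasilin\'eaires.} Nous simplifions les preuves
de deux th\'eor\`emes d'Abdel Hamid et Bidaut-V\'eron, au moyen d'une
identit\'e de conservation et d'une in\'egalit\'e logarithmique.\medskip

{\Large Version fran\c{c}aise abr\'eg\'ee}\medskip

Le th\'eor\`eme \ref{TP} relie les mesures des probl\`emes (\ref{PA}) et
(\ref{PS}) par la formule $\alpha_s=e^{-\gamma(L)}\mu_s$. Pour le d\'emontrer,
on observe que la masse de $-\Delta_p\min(U,k)$ ne d\'epend pas du niveau $k$.

Le th\'eor\`eme \ref{truc} donne un seuil $\lambda^*$ en dessous duquel
(\ref{PV}) poss\`ede une solution minimale born\'ee, et au-dessus duquel il
n'y a aucune solution renormalis\'ee. Si $v$ est une telle solution, les
it\'er\'ees monotones $w_n$ associ\'ees \`a un param\`etre plus petit
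v\'erifient $g(w_n)\leq Cw_n\ln(2+v)$. L'estimation de Stampacchia suffit
alors \`a les borner uniform\'ement.

\section{Introduction and main results}

Throughout, $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain, $1<p<N$,
$\lambda>0$, and $f\in L^1(\Omega)$ is nonnegative. We consider nonnegative
solutions of the problem with a gradient source
\begin{equation}
-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f(x)\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega, \label{PU}
\end{equation}
and of the problem with a source of order zero
\begin{equation}
-\Delta_pv=\lambda f(x)(1+g(v))^{p-1}\quad\text{in }\Omega,\qquad
v=0\quad\text{on }\partial\Omega. \label{PV}
\end{equation}
Here $\beta\in C^0([0,L))$ is nonnegative, $g\in C^1([0,\Lambda))$ is
nondecreasing with $g(0)=0$, and $L,\Lambda\in(0,\infty]$. We write $h=1+g$.
The functions $\beta$ and $g$ determine each other through
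\[
\gamma(t)=\int_0^t\beta(s)\,ds,\qquad
\Psi(t)=\int_0^te^{\gamma(s)/(p-1)}ds,\qquad
\Lambda=\Psi(L),\qquad h\circ\Psi=\Psi',
\]
where values at an endpoint are limits. Equivalently,
\[
H(t):=\Psi^{-1}(t)=\int_0^t\frac{ds}{h(s)},\qquad L=H(\Lambda),\qquad
\beta=(p-1)\,g'\circ\Psi .
\]
Formally, $v=\Psi(u)$ turns (\ref{PU}) into (\ref{PV}). Ferone and Murat
\cite{FeMu} noticed that this substitution can create a measure, and the case
$p=2$, $L=\infty$ was studied in \cite{AAP}. The general case is due to Abdel
Hamid and Bidaut-V\'eron \cite{AB1}, with details in \cite{AB2}. This Note
reproves the two statements that \cite{AB1} singles out as its main results,
namely its Theorems 1.1 and 1.4.

Let $M_b^+(\Omega)$ be the cone of nonnegative bounded Radon measures. Let
$M_0^+(\Omega)$ consist of those which vanish on sets of zero $p$-capacity,
and $M_s^+(\Omega)$ of those concentrated on such a set. Put
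$X=W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $T_k(U)=\min(U,k)$. Sobolev
functions are taken quasi-continuous, and $\nabla U$ is defined by
$\nabla T_k(U)=\chi_{\{U<k\}}\nabla U$.

Let $U\geq0$ be finite a.e., with $T_k(U)\in X$ for all $k>0$, and let
$0\leq F\in L^1(\Omega)$. We use the same two notions of solution of
$-\Delta_pU=F+\sigma$, with zero boundary values, as \cite{AB1,AB2}.

For $\sigma\in M_s^+(\Omega)$, $U$ is a \textbf{renormalized} solution
\cite{DMOP} if $|\nabla U|^{p-1}\in L^\tau(\Omega)$ for $1\leq\tau<N/(N-1)$,
and there are measures $\sigma_k\in M_0^+(\Omega)$, concentrated on $\{U=k\}$
and tending narrowly to $\sigma$ as $k\to\infty$, such that
\begin{equation}
\int_\Omega|\nabla T_k(U)|^{p-2}\nabla T_k(U)\cdot\nabla\psi\,dx
=\int_{\{U<k\}}F\psi\,dx+\int_\Omega\psi\,d\sigma_k\quad\forall\psi\in X.
\label{Ek}
\end{equation}

For $\sigma\in M_b^+(\Omega)$, $U$ is a \textbf{reachable} solution
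(\cite{DM}, \cite[Section 2.2]{AB2}) if $|\nabla U|^{p-1}\in L^1(\Omega)$, the
equation holds in $\mathcal{D}'(\Omega)$, and
$\int_\Omega|\nabla T_k(U)|^pdx\leq M(k+1)$ for some $M$ and all $k>0$.

\begin{theorem}
\label{TP}Consider, with zero boundary values, the equations
\begin{align}
-\Delta_pu&=\beta(u)|\nabla u|^p+\lambda f+\alpha_s,
&&0\leq u<L\text{ a.e. in }\Omega,\label{PA}\\
-\Delta_pv&=\lambda f(1+g(v))^{p-1}+\mu_s,
&&0\leq v<\Lambda\text{ a.e. in }\Omega.\label{PS}
\end{align}

(i) If $u$ is a renormalized solution of (\ref{PA}) with
$\alpha_s\in M_s^+(\Omega)$, then $v=\Psi(u)$ is a reachable solution of
(\ref{PS}) for some $\mu_s\in M_b^+(\Omega)$. If $L<\infty$, then necessarily
$\alpha_s=0$.

(ii) If $v$ is a renormalized solution of (\ref{PS}) with
$\mu_s\in M_s^+(\Omega)$, then $u=H(v)$ is a renormalized solution of
(\ref{PA}) for some $\alpha_s\in M_s^+(\Omega)$. If $\Lambda<\infty$, then
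necessarily $\mu_s=0$.

In both cases, with the convention $e^{-\infty}=0$,
\begin{equation}
\alpha_s=e^{-\gamma(L)}\mu_s. \label{rel}
\end{equation}
\end{theorem}

Formula (\ref{rel}) contains the remaining assertions of
\cite[Theorem 1.1]{AB1}. If $\mu_s=0$, then $\alpha_s=0$. If $L=\infty$ and
$\beta$ is integrable, then $\mu_s=e^{\gamma(\infty)}\alpha_s$. If $\beta$ is
not integrable, then (\ref{PA}) has no solution with $\alpha_s\neq0$.

As in \cite{AB1,AB2}, we start by transforming the equations of the
truncations. After that, every estimate comes from the single identity
(\ref{mass}), which involves neither $\beta$ nor $g$ and serves in both
directions. The inverse maximum principle is not needed.

The second theorem goes back to Brezis, Cazenave, Martel and Ramiandrisoa
\cite{BCMR} when $p=2$; see \cite{CaSa} for earlier work with $p\neq2$.

\begin{theorem}
\label{truc}Let $\Lambda=\infty$, and let $g$ be unbounded and convex near
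infinity. Let $f\in L^r(\Omega)$ with $r>N/p$ and $f\not\equiv0$. Then there
is $\lambda^*\in(0,\infty)$ with the following properties.

(i) If $0<\lambda<\lambda^*$, then (\ref{PV}) has a \textbf{bounded} solution
$\underline{v}_\lambda\in X$, which lies below every renormalized solution.

(ii) If $\lambda>\lambda^*$, then (\ref{PV}) has no \textbf{renormalized}
solution. Neither has (\ref{PS}), for any $\mu_s\in M_s^+(\Omega)$.
\end{theorem}

This includes \cite[Theorem 1.4]{AB1}, where $g(s)/s\to\infty$. The necessary
condition $f\not\equiv0$ is implicit there and explicit in \cite{AB2}.

The larger simplification concerns this theorem. The proofs in
\cite{BCMR,AB1} turn a solution $v$ into the supersolution $\Psi(\theta H(v))$,
$\theta<1$, for a smaller parameter. If $H(\infty)<\infty$, this supersolution
is bounded. Otherwise one constructs a possibly unbounded solution below it and
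gains integrability by a bootstrap, which requires $L^m$--$L^k$ estimates for
generalized solutions.

We keep essentially the same supersolution, and observe that \textbf{below it,
$g'$ is at most $C\ln(2+v)$}, whether or not $H(\infty)$ is finite. Since
$\ln(2+v)$ belongs to every $L^q(\Omega)$ with $q<\infty$, the usual monotone
iteration is then uniformly bounded. We only ever solve variational problems
with bounded solutions. No existence, uniqueness, stability or $L^m$--$L^k$
theorem for renormalized solutions is used, and neither is Theorem \ref{TP}.

\begin{remark}
The conclusion $\mu_s=0$ for $\Lambda<\infty$ concerns singular measures, as
in Theorem \ref{TP}(ii). It can fail for the measure produced in (i). Take
$p=2$, $f=0$, $h(t)=1/(1-t)$, and let $v$ be the capacitary potential of a
closed $(N-1)$-dimensional disc in $\Omega$. Then $u=H(v)=v-v^2/2$ solves
$-\Delta u=|\nabla v|^2=\beta(u)|\nabla u|^2$, while $-\Delta v$ is a nonzero
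element of $M_0^+(\Omega)$.
\end{remark}

\section{Proofs of the main results}

We use two classical facts.\smallskip

\textbf{(A)} \cite[Lemmas 4.1 and 4.2]{B6} If $U\geq0$ satisfies $T_k(U)\in X$
and $\int_\Omega|\nabla T_k(U)|^pdx\leq Mk$ for all $k>0$, then for all $t>0$
\[
|\{U>t\}|\leq Ct^{-N(p-1)/(N-p)},\qquad
|\{|\nabla U|>t\}|\leq Ct^{-N(p-1)/(N-1)}.
\]
Hence $\ln(2+U)\in L^q(\Omega)$ for $q<\infty$, and
$|\nabla U|^{p-1}\in L^\tau(\Omega)$ for $\tau<N/(N-1)$.\smallskip

\textbf{(B)} Let $N/p<m<\infty$. For
$0\leq F\in L^m(\Omega)\subset W^{-1,p'}(\Omega)$, let
$G(F)\in W_0^{1,p}(\Omega)$ be the variational solution of $-\Delta_pU=F$. The
map $G$ is order preserving and continuous from $L^m(\Omega)$ to
$W_0^{1,p}(\Omega)$, and
\begin{equation}
\|G(F)\|_\infty^{p-1}\leq C_0\|F\|_m. \label{St}
\end{equation}
This bound comes from Stampacchia's truncation method \cite{St}. Indeed, let
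$y(k)=\int_\Omega(U-k)^+dx$. The test function $(U-k)^+$, with the Sobolev and
H\"older inequalities, gives
$y(k)\leq B|\{U>k\}|^{1+\varepsilon}=B(-y'(k))^{1+\varepsilon}$ a.e., where
$B=C\|F\|_m^{1/(p-1)}$ and $\varepsilon=(p/N-1/m)/(p-1)>0$. By integration,
$y(k)=0$ for $k\geq(1+1/\varepsilon)|\Omega|^\varepsilon B$.\smallskip

Let $\ell\in(0,\infty]$ and let $F$ be measurable. We say that
\textit{$-\Delta_pU=F$ below $\ell$} if $0\leq U<\ell$ a.e. and, for each
$k\in(0,\ell)$, we have $T_k(U)\in X$, $F\chi_{\{U<k\}}\in L^1(\Omega)$, and
(\ref{Ek}) holds for some $\sigma_k\in M_0^+(\Omega)$ concentrated on
$\{U=k\}$. These \textit{level measures} $\sigma_k$ are determined by
(\ref{Ek}). The first lemma is the computation of \cite{AB1}, written for a
general change of unknown.

\begin{lemma}
\label{chain}Let $-\Delta_pU=F$ below $\ell$. Let $\phi\in C^2([0,\ell))$ with
$\phi(0)=0$ and $\phi'>0$, and put $a=(\phi')^{p-1}$. Then
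\[
-\Delta_p\phi(U)=a(U)F-a'(U)|\nabla U|^p\quad\text{below }\phi(\ell),
\]
and the level measure of $\phi(U)$ at $\phi(k)$ is $a(k)\sigma_k$.
\end{lemma}

\textbf{Proof.} The function $z=T_{\phi(k)}(\phi(U))=\phi(T_k(U))$ belongs to
$X$, and
\[
|\nabla z|^{p-2}\nabla z=a(T_k(U))\,|\nabla T_k(U)|^{p-2}\nabla T_k(U).
\]
Replacing $\psi$ by $a(T_k(U))\psi\in X$ in (\ref{Ek}) therefore gives
\[
\int_\Omega|\nabla z|^{p-2}\nabla z\cdot\nabla\psi\,dx
=\int_{\{U<k\}}\bigl(a(U)F-a'(U)|\nabla U|^p\bigr)\psi\,dx
+a(k)\int_\Omega\psi\,d\sigma_k,
\]
which is the assertion.\hfill$\square$

\begin{lemma}
\label{cons}Let $-\Delta_pU=F$ below $\ell$, with $F\geq0$. Then
\[
M=\int_{\{U<k\}}F\,dx+\sigma_k(\Omega)
\]
does not depend on $k\in(0,\ell)$. Moreover $F\in L^1(\Omega)$, and $U$
satisfies the hypothesis of (A) with this $M$.
\end{lemma}

\textbf{Proof.} For $0<j\leq k<\ell$, the choice $\psi=T_j(U)/j$ in (\ref{Ek})
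gives
\begin{equation}
\frac1j\int_\Omega|\nabla T_j(U)|^pdx
+\int_{\{U<j\}}F\Bigl(1-\frac Uj\Bigr)dx
=\int_{\{U<k\}}F\,dx+\sigma_k(\Omega). \label{mass}
\end{equation}
The left side does not involve $k$, so the right side is a constant $M$. Hence
$\int_\Omega F\,dx\leq M$, and $\int_\Omega|\nabla T_j(U)|^pdx\leq Mj$ for
$j<\ell$. If $\ell<\infty$, letting $j\uparrow\ell$ shows that $U\in X$ and
that the bound also holds for $j\geq\ell$.\hfill$\square$\medskip

\textbf{Proof of Theorem \ref{TP}.} We begin with an observation on finite
endpoints. Let $U$ be a renormalized solution with datum $F+\sigma$, and
suppose $U<\ell<\infty$ a.e. For $k>\ell$ the set $\{U=k\}$ has zero capacity,
so $\sigma_k=0$. Thus $\sigma=0$, and Lemma \ref{cons}, applied below $\infty$,
gives $M=\int_\Omega F\,dx$. Therefore
$\sigma_k(\Omega)=\int_{\{U\geq k\}}F\,dx\to0$ as $k\uparrow\ell$. This proves
the last assertions of (i) and (ii). It also shows that for a renormalized
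solution $U<\ell$, with $\ell$ finite or not,
\begin{equation}
\sigma_k\to\sigma\quad\text{narrowly as }k\uparrow\ell. \label{nar}
\end{equation}

Now apply Lemma \ref{chain}, with $\phi=\Psi$ and $a=e^\gamma$ in case (i), and
with $\phi=H$ and $a=h^{1-p}$ in case (ii). Either way,
\[
-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f\ \text{ below }L,\qquad
-\Delta_pv=\lambda fh(v)^{p-1}\ \text{ below }\Lambda,
\]
and the level measures $\alpha_K$ of $u$ and $\mu_k$ of $v$ satisfy
\begin{equation}
\alpha_K=e^{-\gamma(K)}\mu_{\Psi(K)},\qquad0<K<L. \label{lev}
\end{equation}
By Lemma \ref{cons} and (A), both right-hand sides are integrable, and $u$ and
$v$ satisfy the energy and gradient bounds required by the two definitions. It
remains to let $K\uparrow L$.

(i) For $\psi\in\mathcal{D}(\Omega)$, the quantity
\[
\int_\Omega\psi\,d\mu_k=\int_{\{v<k\}}
\bigl(|\nabla v|^{p-2}\nabla v\cdot\nabla\psi-\lambda fh(v)^{p-1}\psi\bigr)dx
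\]
tends to the same integral over $\Omega$ as $k\uparrow\Lambda$. The $\mu_k$
are nonnegative, and their masses are bounded by Lemma \ref{cons}. So the limit
is a measure $\mu_s\in M_b^+(\Omega)$, and $v$ is a reachable solution of
(\ref{PS}). Then (\ref{nar}) for $u$ and (\ref{lev}) give (\ref{rel}).

(ii) By (\ref{nar}) for $v$ and (\ref{lev}), $\alpha_K$ tends narrowly to
$\alpha_s:=e^{-\gamma(L)}\mu_s\in M_s^+(\Omega)$. If $L=\infty$, this says that
$u$ is a renormalized solution. If $L<\infty$, then $\alpha_s=0$, because
either $\gamma(L)=\infty$, or $\Lambda<\infty$ and $\mu_s=0$. In this case
$u\in X$ and $\alpha_K(\Omega)\to0$. Letting $K\uparrow L$ in (\ref{Ek}) for
$u$, we find that (\ref{Ek}) also holds at every level $K\geq L$, with
$\alpha_K=0$. So $u$ is again a renormalized
solution.\hfill$\square$\medskip

The next lemma is the key to Theorem \ref{truc}. Its function $\phi$ is that of
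\cite{BCMR}, with a cut-off to allow for the interval where $g$ need not be
convex. The additional ingredient is (\ref{log}).

\begin{lemma}
\label{key}Let $\Lambda=\infty$, let $g$ be convex on $[A,\infty)$, and let
$0<\theta<1$. There are a concave function $\phi\in C^2([0,\infty))$ with
$0\leq\phi(t)\leq t$, and a constant $C$, such that for all $t\geq0$
\begin{gather}
h(t)\phi'(t)\geq\theta h(\phi(t)), \label{sup}\\
g(s)\leq Cs\ln(2+t)\quad\text{for }0\leq s\leq\phi(t). \label{log}
\end{gather}
\end{lemma}

\textbf{Proof.} Take a smooth nonincreasing function $\rho$, equal to $1$ on
$[0,A]$ and to $\theta$ on $[A+1,\infty)$, and set
\[
\phi(t)=\Psi\Bigl(\int_0^t\frac{\rho(s)}{h(s)}\,ds\Bigr).
\]
Then $0\leq\phi(t)\leq t$, with $\phi(t)=t$ on $[0,A]$. Also
$\phi'=\rho\,h(\phi)/h$, which gives (\ref{sup}). For $t\geq A$ we have
$A\leq\phi(t)\leq t$, so
\[
\frac{\phi''}{\phi'}=\frac{\rho'}{\rho}+\frac{\rho\,g'(\phi)-g'}{h}\leq0 .
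\]
Thus $\phi$ is concave.

Let $\delta=\int_0^{A+1}(1-\rho)h^{-1}ds>0$. Fix $t\geq A+1$, and put
$y=H(\phi(t))$ and $b=g'(\phi(t))$. Then $y+\delta\leq H(t)$. On
$[y,y+\delta]$, convexity gives $(\ln\Psi')'=g'(\Psi)\geq b$. Since
$\Psi'(y)\geq1$, we obtain, using Jensen's inequality in the last step,
\[
t\geq\int_y^{y+\delta}\Psi'(s)\,ds\geq\int_0^\delta e^{bs}ds
\geq\delta e^{b\delta/2}.
\]
Hence $g'(\phi(t))\leq(2/\delta)\ln(t/\delta)$. Now $g'$ is bounded on
$[0,A+1]$ and nondecreasing on $[A,\infty)$. So $g'\leq C\ln(2+t)$ on
$[0,\phi(t)]$ for every $t\geq0$, and (\ref{log}) follows by
integration.\hfill$\square$\medskip

\textbf{Proof of Theorem \ref{truc}.} Fix $m\in(N/p,r)$.\smallskip

\textit{Step 1. Definition of $\lambda^*$.} For $\lambda>0$, define $w_n\in X$
by
\[
w_0=0,\qquad w_{n+1}=G\bigl(\lambda fh(w_n)^{p-1}\bigr).
\]
By (B), $w_n$ is nondecreasing in $n$ and in $\lambda$. Let $\lambda^*$ be the
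supremum of the $\lambda$ for which $\sup_n\|w_n\|_\infty<\infty$. If
$C_0\lambda h(1)^{p-1}\|f\|_m\leq1$, then $w_n\leq1$ for all $n$ by
(\ref{St}), so $\lambda^*>0$. For $\lambda<\lambda^*$, the limit
$\underline{v}_\lambda=\lim w_n$ is bounded. By the continuity of $G$, it
belongs to $X$ and solves (\ref{PV}).

That $\lambda^*$ is finite follows from the usual Picone argument \cite{AH}.
Since $g$ is unbounded and convex near infinity, $h(s)\geq c(1+s)$ for some
$c>0$. Fix $\zeta\in\mathcal{D}(\Omega)$ with $\int_\Omega f|\zeta|^pdx>0$, and
test (\ref{PV}) with $|\zeta|^p(1+\underline{v}_\lambda)^{1-p}$. Writing
$\xi=|\zeta||\nabla\underline{v}_\lambda|/(1+\underline{v}_\lambda)$, we get
from Young's inequality
\[
\lambda c^{p-1}\int_\Omega f|\zeta|^pdx
\leq\int_\Omega\bigl(p\xi^{p-1}|\nabla\zeta|-(p-1)\xi^p\bigr)dx
\leq\int_\Omega|\nabla\zeta|^pdx,
\]
which bounds $\lambda$.\smallskip

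\textit{Step 2. Comparison.} Let $v$ be a renormalized solution of (\ref{PS})
with parameter $\lambda'$ and $\mu_s\in M_s^+(\Omega)$, possibly zero. Let
$\lambda=\theta^{p-1}\lambda'$ with $0<\theta\leq1$. Take $\phi$ from Lemma
\ref{key} if $\theta<1$, and $\phi(t)=t$ if $\theta=1$. We claim that the
iterates for $\lambda$ satisfy
\begin{equation}
w_n\leq\phi(v)\quad\text{for all }n. \label{comp}
\end{equation}
Put $z_k=\phi(T_k(v))\in X$. By Lemma \ref{chain}, the concavity of $\phi$, and
(\ref{sup}),
\[
-\Delta_pz_k\geq\lambda'f\bigl(h(v)\phi'(v)\bigr)^{p-1}\chi_{\{v<k\}}
\geq\lambda fh(\phi(v))^{p-1}\chi_{\{v<k\}}
\]
against nonnegative test functions in $X$. Assume $w_n\leq\phi(v)$, which is
true for $n=0$, and let $y_k=G(\lambda fh(w_n)^{p-1}\chi_{\{v<k\}})$. The test
function $(y_k-z_k)^+\in X$ gives $y_k\leq z_k\leq\phi(v)$. As $k\to\infty$,
$y_k\to w_{n+1}$ by (B), and (\ref{comp}) follows by induction. The case
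$\theta=1$ gives the minimality of $\underline{v}_\lambda$, which completes
(i).\smallskip

\textit{Step 3. The uniform bound.} Now let $\theta<1$. By Lemma \ref{cons},
(A) and H\"older's inequality,
\[
V:=f\,(\ln(2+v))^{p-1}\in L^m(\Omega).
\]
Let $k>0$. By (\ref{comp}), $w_n\leq k$ on $\{v\leq k\}$. Using (\ref{comp})
and (\ref{log}) on $\{v>k\}$, we obtain
\[
h(w_n)\leq h(k)+C\|w_n\|_\infty\ln(2+v)\,\chi_{\{v>k\}}\quad
\text{a.e. in }\Omega.
\]
So (\ref{St}) gives, with $C_1$ independent of $n$ and $k$,
\[
\|w_{n+1}\|_\infty^{p-1}\leq C_1h(k)^{p-1}\|f\|_m
+C_1\|V\chi_{\{v>k\}}\|_m\,\|w_n\|_\infty^{p-1}.
\]
Since $v$ is finite a.e., we can fix $k$ with
$C_1\|V\chi_{\{v>k\}}\|_m\leq1/2$; this way of splitting a potential is
familiar from \cite{BK}. Then
$\|w_n\|_\infty^{p-1}\leq2C_1h(k)^{p-1}\|f\|_m$ for all $n$, so
$\theta^{p-1}\lambda'\leq\lambda^*$. Letting $\theta\uparrow1$ gives
$\lambda'\leq\lambda^*$, which is (ii).\hfill$\square$

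\end{document}
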